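# A short proof of Yuster's theorem on triangle covers and packings in dense graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuster proved that a dense graph with $m$ edges which cannot be made triangle-free by deleting noticeably fewer than $m/2$ edges has noticeably more than $m/4$ edge-disjoint triangles. We obtain this theorem by substitution into the inequality $\tau+\tau^2/(12n^2)\le 2\tau^*$, where $\tau$ and $\tau^*$ are the triangle cover number and its fractional relaxation. The inequality holds for every $n$-vertex graph. Its proof takes about a page and consists of estimating the expected sizes of two random covers.

## 1. Introduction

Let $G$ be a finite simple graph with $n\ge1$ vertices and $m$ edges. A *cover* is a set of edges meeting every triangle. A *fractional cover* assigns nonnegative weights to the edges so that every triangle has total weight at least $1$. We write

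- $\tau$ for the minimum size of a cover,
- $\tau^*$ for the minimum total weight of a fractional cover,
- $\nu$ for the maximum number of edge-disjoint triangles.

Every graph has a cut containing at least half of its edges, so $\tau\le m/2\le n^2/4$. Yuster's theorem concerns dense graphs with $\tau$ close to $m/2$.

**Theorem 1 (Yuster).** *For every $\beta>0$ there are $N$ and $\delta>0$ such that every graph with $n>N$ vertices, $m\ge\beta n^2$ edges and $\tau\ge(1-\delta)m/2$ satisfies*
$$\nu\ \ge\ \Big(\frac14+\frac{\beta}{100}\Big)m\ \ge\ \Big(1+\frac{\beta^2}{800}\Big)\frac m4 .$$

The weaker bound is the main theorem of [9]. The stronger one is the bound stated in the abstract of the journal version [10]. We prove the stronger one.

### Previous results

Krivelevich [7] proved that $\tau\le2\tau^*$. Chapuy, DeVos, McDonald, Mohar and Scheide [3] improved this to $\tau\le2\tau^*-\sqrt{\tau^*/6}+1$. Their saving is $O(n)$, whereas Theorem 1 needs a saving of order $n^2$. Baron and Kahn [2] showed that $\beta/100$ in Theorem 1 cannot be replaced by a positive constant independent of $\beta$.

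Recently, Liu and Zeng [8, Section 3, Case 1] proved Tuza's conjectured inequality $\tau\le2\nu$ for large graphs with $\nu\ge10^{-5}n^2$. Their argument improves on Krivelevich's inequality without assuming that $\tau$ is close to $m/2$. The saving in their key lemma, like the saving in [9], is of order $n^2$ times the cube of the density.

### What is new

We give a short, self-contained proof of the following inequality, whose saving is $n^2/12$ times the square of the density $\tau/n^2$.

**Theorem 2.** *Every graph on $n$ vertices satisfies*
$$\tau+\frac{\tau^2}{12n^2}\ \le\ 2\tau^* .$$

To my knowledge this inequality is new. Its proof does not use Krivelevich's theorem or complementary slackness, and it does not split into cases according to the graph. The proof in [9] does all three. Section 4 gives a closer comparison and credits the ideas used.

To deduce Theorem 1 we pass from $\tau^*$ to $\nu$ exactly as Yuster does. By linear programming duality, $\tau^*$ equals the fractional triangle packing number, so the standard transfer theorem reads as follows. It is the only outside result we need.

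**Theorem (Haxell and Rödl [6]).** *For every $\varepsilon>0$ there is $N$ such that every graph with $n>N$ vertices satisfies $\nu\ge\tau^*-\varepsilon n^2$.*

## 2. Proof of Theorem 2

Fix a fractional cover of total weight $\tau^*$. Call an edge *light* if its weight is less than $1/5$, *heavy* if its weight is at least $3/5$, and *medium* otherwise. Since every triangle has weight at least $1$,

$$\text{if two edges of a triangle are light, then the third is heavy.}\tag{$*$}$$

Put
$$w=\#\{\text{medium edges}\}+2\,\#\{\text{heavy edges}\}.$$
The first random cover bounds $w$ from above, and the second bounds it from below.

### The first cover

Split the vertices into two sides by independent fair coins, and independently choose $s$ uniformly from $[0,1/3]$. Keep

- each edge inside a side whose weight is less than $s$, and
- each edge between the sides whose weight is less than $(1-s)/2$.

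Delete all other edges. A triangle has either zero or two edges between the sides, so a kept triangle would have weight less than $3s\le1$ or less than $s+(1-s)=1$. Hence the deleted edges form a cover.

An edge of weight $t$ is deleted with probability $p(t)=\frac12\Pr(s\le t)+\frac12\Pr(s\ge1-2t)$. Explicitly:

| | $0\le t\le\frac13$ | $\frac13\le t\le\frac12$ | $t\ge\frac12$ |
|---|---|---|---|
| $p(t)$ | $\frac32t$ | $3t-\frac12$ | $1$ |
| $14t-6p(t)$ | $5t$ | $3-4t$ | $14t-6$ |

The last row is nonnegative, at least $1$ for $t\ge1/5$, and at least $2$ for $t\ge3/5$. Sum it over all edges. The weights sum to $\tau^*$ and the deletion probabilities sum to at least $\tau$, so
$$w\ \le\ 14\tau^*-6\tau .\tag{1}$$

### The second cover

Let $k\ge2$ be even, and choose vertices $u_1,\dots,u_k$ uniformly and independently. Colour each vertex $v$ with the least $i$ such that $vu_i$ is a light edge. If there is no such $i$, call $v$ *stray* and give it an independent uniformly random colour from $\{1,\dots,k\}$. Independently, pair up the $k$ colours by a uniformly random perfect matching. Keep

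- each light edge whose ends have different colours, and
- each medium edge whose ends have paired colours.

Delete all other edges. By $(*)$, a kept triangle would contain two medium edges, say $xy$ and $xz$. Then $y$ and $z$ have the same colour, so $yz$ was deleted. Hence the deleted edges again form a cover.

Condition on $u_1,\dots,u_k$ and consider an edge that is not heavy.

- If it has no stray end, its ends have different colours by $(*)$. These colours are paired with probability $1/(k-1)$.
- If it has a stray end, the two colours are paired with probability $1/k$ and equal with probability $1/k$.

So each medium edge is kept with probability at least $1/k$. A light edge is deleted only if it has a stray end, and then with probability $1/k$.

A vertex $v$ lying on $d_v$ light edges is stray with probability $(1-d_v/n)^k\le e^{-kd_v/n}$. Since $ze^{-z}\le1/e$ for all $z\ge0$, the expected number of deleted light edges is at most
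$$\frac1k\sum_v d_v\,e^{-kd_v/n}\ \le\ \frac{n^2}{ek^2}.$$
Each heavy edge contributes $1\le2(1-1/k)$ to the size of the cover. Therefore
$$\tau\ \le\ \Big(1-\frac1k\Big)w+\frac{n^2}{ek^2}.\tag{2}$$

### Choosing $k$

We may assume $\tau>0$. Let $k$ be the largest even integer not exceeding $n^2/\tau$. Since $n^2/\tau\ge4$, we have $k\ge4$, and so $r=n^2/(k\tau)$ lies in $[1,3/2]$.

By $(*)$ the medium and heavy edges form a cover, so $w\ge\tau$. Thus (2) gives
$$w-\tau\ \ge\ \frac{\tau}{k}-\frac{n^2}{ek^2}\ =\ \Big(r-\frac{r^2}{e}\Big)\frac{\tau^2}{n^2}\ \ge\ \frac7{12}\cdot\frac{\tau^2}{n^2}.$$
The last step holds because the concave function $r-r^2/e$ exceeds $0.63$ at both $r=1$ and $r=3/2$. Together with (1), this yields
$$14\tau^*\ \ge\ 6\tau+w\ \ge\ 7\tau+\frac{7\tau^2}{12n^2}.$$
Dividing by $7$ proves Theorem 2. ∎

## 3. Proof of Theorem 1

We may assume $\beta\le1/2$, since otherwise no graph satisfies the hypotheses. Let $\delta=\beta/4800$, and take $N$ from the Haxell–Rödl theorem with $\varepsilon=\beta\delta$. Substituting $\tau\ge(1-\delta)m/2$ and $m/n^2\ge\beta$ into Theorem 2 gives
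$$\tau^*\ \ge\ (1-\delta)\frac m4+(1-\delta)^2\,\frac{\beta m}{96}\ \ge\ \Big(\frac14+\frac\beta{96}-\delta\Big)m .$$
Since $\varepsilon n^2\le\delta m$, it follows that
$$\nu\ \ge\ \Big(\frac14+\frac\beta{96}-2\delta\Big)m\ =\ \Big(\frac14+\frac\beta{100}\Big)m .$$
Finally, $\beta/100\ge\beta^2/3200$, which gives the second inequality of Theorem 1. ∎

**Remark.** The assumption that $\tau$ is close to $m/2$ was used only in this last substitution. For any $\gamma>0$, taking $\varepsilon=\gamma^2/600$ shows in the same way that every sufficiently large graph with $\tau\ge\gamma n^2$ satisfies $\nu\ge(1/2+\gamma/25)\,\tau$.

## 4. Comparison with earlier proofs, and credits

**Yuster's proof.** This comparison is with the version in [9]; I have used [10] only for its stated bound. The proof splits into three cases according to the numbers of edges of weight $0$ and weight $1$ in an optimal fractional cover. The first case invokes Krivelevich's theorem, and the second uses complementary slackness. The third prunes low-degree vertices, samples a dominating set, selects one pair of neighbourhoods by pigeonhole, and extends that pair to a cut which contradicts the assumption on $\tau$.

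Of these steps we retain only the random sample, together with the observation behind $(*)$. Krivelevich's inequality becomes a consequence instead of an input. We do not even use the optimality of the fractional cover: Section 2 applies to any fractional cover, with its total weight in place of $\tau^*$.

**The argument of Liu and Zeng.** The thresholds $s$ and $(1-s)/2$, and a division of the edges into three weight classes, appear in [8]. There the thresholds are exploited by sorting the weights and proving an inequality between pairs of them. We choose $s$ at random, which reduces this step to the table above.

Our second cover extends the construction in [8, Lemma 2.4]. That construction keeps the medium edges between a single pair of vertex sets, found by a greedy process followed by three cases. We colour the stray vertices at random and pair up all the colour classes at once. This removes the cases, and it improves the saving from cubic to quadratic in the density.

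**Other ingredients.** Rounding a fractional cover with random thresholds is a standard method, going back to Lovász's theorem on partite hypergraphs; see [1], and see [4] for a randomized rounding of directed triangle covers. The estimate that $k$ random neighbourhoods span all but $n^2/(ek)$ edges in expectation, reproved above, appears in the work of Fox, Himwich and Mani [5] on making graphs $k$-colourable.

## References

1. R. Aharoni, R. Holzman and M. Krivelevich, On a theorem of Lovász on covers in $r$-partite hypergraphs, *Combinatorica* 16 (1996), 149–174.
2. J. D. Baron and J. Kahn, Tuza's conjecture is asymptotically tight for dense graphs, *Combin. Probab. Comput.* 25 (2016), 645–667. arXiv:1408.4870.
3. G. Chapuy, M. DeVos, J. McDonald, B. Mohar and D. Scheide, Packing triangles in weighted graphs, *SIAM J. Discrete Math.* 28 (2014), 226–239. arXiv:1012.0372.
4. J. W. Cooper, A. Grzesik, A. Kabela and D. Král', Packing and covering directed triangles asymptotically, arXiv:1909.07120.
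5. J. Fox, Z. Himwich and N. Mani, Making an $H$-free graph $k$-colorable, arXiv:2102.10220.
6. P. E. Haxell and V. Rödl, Integer and fractional packings in dense graphs, *Combinatorica* 21 (2001), 13–38.
7. M. Krivelevich, On a conjecture of Tuza about packing and covering of triangles, *Discrete Math.* 142 (1995), 281–286.
8. Z. Liu and Q. Zeng, Tuza's conjecture under an edge-count condition, arXiv:2610.15539 (2026).
9. R. Yuster, Dense graphs with a large triangle cover have a large triangle packing, arXiv:1009.0353 (September 2010).
10. R. Yuster, Dense graphs with a large triangle cover have a large triangle packing, *Combin. Probab. Comput.* 21 (2012), 952–962.
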